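\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\newtheorem*{UnnumberedCorollary}{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb P}}

\title{Stability theory of causal set d'Alembertians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aslanbeigi, Saravani and Sorkin found numerically that the standard d'Alembertian on four-dimensional causal sets has exponentially growing modes. They left open whether another choice of layer coefficients is stable. We construct stable operators with finitely many layers in every dimension. We then show that stability implies convergence. On a geodesically convex, globally hyperbolic spacetime of arbitrary curvature, the expected solution of the discrete equation tends to the retarded solution of $(\Box-R/2)\phi=j$. After smearing, the random solution itself converges in probability.
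\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Background}

\subsubsection{Causal sets}

A causal set is a locally finite partially ordered set. Bombelli, Lee, Meyer and Sorkin \cite{blms} proposed it as a discrete model of spacetime. The basic example is a \emph{sprinkling}: a Poisson process of density $\rho$ in a Lorentzian manifold, ordered by causality. In contrast to a lattice, a sprinkling of Minkowski space has a Lorentz-invariant law. The price is that each element has infinitely many nearest neighbours, so that the usual difference schemes are not available. We refer to \cite{surya} for a survey.

Sorkin \cite{sorkin} discovered that in two dimensions an alternating sum over a few layers of neighbours nevertheless approximates the wave operator in the mean. Benincasa and Dowker \cite{bd} found such an operator in four dimensions, and Dowker and Glaser \cite{dg,glaser} found one in each dimension. These operators are the origin of the causal set action. A second approach, due to Johnston \cite{johnston}, discretizes the Green function instead. A local operator of a different kind was proposed in \cite{bk}.

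\subsubsection{Specific background}

Let $d\geq2$ be the dimension of spacetime. We use the signature $(-,+,\dots,+)$, and write $\Box=\operatorname{div}\operatorname{grad}$ and $R$ for the scalar curvature. If $y\prec x$ are elements of a causal set, let $n(y,x)$ be the number of elements strictly between them. A \emph{layer operator} is given by a real number $a$ and a finitely supported real sequence $b=(b_n)_{n\geq0}$, through
\begin{equation}\label{eq_layer}
B_\rho\phi(x)=\rho^{2/d}\Big(a\phi(x)+\sum_{y\prec x}b_{n(y,x)}\phi(y)\Big).
\end{equation}
This class was introduced in \cite{ass}. The average of \eqref{eq_layer} over all sprinklings, with the point $x$ adjoined, is
\begin{equation}\label{eq_mean}
\bar B_\rho\phi(x)=\rho^{2/d}\Big(a\phi(x)+\rho\int_{y\ll x}f(\rho V(y,x))\phi(y)\,dy\Big),\qquad f(v)=e^{-v}\sum_nb_n\frac{v^n}{n!},
\end{equation}
where $V(y,x)$ is the volume of the causal interval between $y$ and $x$.

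On Minkowski space, the wave $e^{\zeta x_0+ik\cdot\mathbf x}$ with $\Re\zeta>0$ is an eigenfunction of $-\Box$, with eigenvalue $Z=\zeta^2+|k|^2\in\C\setminus(-\infty,0]$. It is also an eigenfunction of $-\bar B_\rho$, with eigenvalue $\rho^{2/d}h(\rho^{-2/d}Z)$. We call $h$ the \emph{symbol} of the operator. It extends continuously to
\[
\Pi:=\{Z\neq0:\ |\arg Z|\leq\pi\},
\]
where the two sides of the negative axis are kept distinct.

\begin{Definition}
A layer operator is \emph{consistent} if $h(Z)=Z+o(Z)$ as $Z\to0$. It is \emph{stable} if in addition $a\neq0$ and $h$ has no zero on $\Pi$.
\end{Definition}

A zero of $h$ off the negative axis produces a solution of $\bar B_\rho\phi=0$ which grows like $\exp(c\rho^{1/d}x_0)$, that is, on the discreteness time scale.

Aslanbeigi, Saravani and Sorkin \cite{ass} determined the consistent operators. The operators of \cite{sorkin,bd,dg} are those with the fewest layers, and are called \emph{minimal}. According to \cite{ass}, the minimal operator is stable for $d=2$, while for $d=4$ there is numerical evidence of growing modes. The question whether there is any stable layer operator in four dimensions was left open there; see also \cite{surya}.

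\subsection{Results of the present paper}

Let $c_d$ be the volume of a Minkowski causal interval of height $1$, and set
\[
\alpha=\frac2d,\quad m=\Big\lfloor\frac d2\Big\rfloor+1,\quad \nu=m+1-\frac d2,\quad \gamma_d=\frac{\pi^{d/2-1}}{d\,c_d},\quad e_d=4c_d^\alpha .
\]
Thus $\nu=2$ for even $d$ and $\nu=\frac32$ for odd $d$. For a sequence $w$, put $(Dw)_n=n(w_{n-1}-w_n)$, with $(Dw)_0=0$.

Our first theorem answers the question of \cite{ass} in all dimensions.

\begin{MainTheorem}\label{thm_existence}
Let $d\geq2$. For a positive integer $L$ define
\[
w_n=e^{-(n/L)^\alpha}-e^{-((n+1)/L)^\alpha}\quad(0\leq n\leq L^2),\qquad w_n=0\quad(n>L^2),
\]
and
\[
a=-\kappa\gamma_d\Gamma(\nu)\sum_nw_n,\qquad b=\kappa\prod_{i=1}^m\Big(i-\frac d2D\Big)w,
\]
where $\kappa$ is determined by
\[
\kappa\gamma_d\Gamma(\nu-1)\sum_nw_n\frac{\Gamma(n+1+\alpha)}{n!}=e_d .
\]
There exists $L_0(d)$ such that this layer operator is stable for all $L\geq L_0(d)$.
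\end{MainTheorem}

For $d=4$ and $w=(1,0,0,\dots)$, the same formulas give $a=-\frac4{\sqrt6}$ and $b=\frac4{\sqrt6}(1,-9,16,-8)$, which is the operator of \cite{bd}. So only the weights $w$ have been changed. Some change is necessary: we show in Proposition \ref{prop_minimal} that the minimal operators are unstable in all sufficiently high dimensions.

For the second theorem, let $N$ be a smooth globally hyperbolic spacetime which is geodesically convex, and let $M\subset N$ be open, relatively compact and causally convex. Minkowski space is an example of such an $N$, and each point of any spacetime has a neighbourhood of this kind \cite{minguzzi}. Fix $j\in C_c^\infty(M)$, and let $\phi$ be the retarded solution of
\[
\Big(\Box-\frac R2\Big)\phi=j .
\]
If $a\neq0$, the equation $B_\rho\phi_\rho=j$ on a sprinkling of $M$ is triangular, and so has a unique solution. Let $\bar\phi_\rho(x)$ be the expectation of $\phi_\rho(x)$, the point $x$ being adjoined to the sprinkling.

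\begin{MainTheorem}\label{thm_mean}
Consider a consistent layer operator with $a\neq0$.
\begin{enumerate}
\item If it is stable, then for all $N,M,j$ as above,
\[
\|\bar\phi_\rho-\phi\|_{L^2(M)}=O\big(\rho^{-\frac1{3d}}\big),\qquad\rho\to\infty .
\]
\item If its symbol has a zero in $\C\setminus(-\infty,0]$, then for each nonempty $M$ in Minkowski space there is $j\in C_c^\infty(M)$ such that $\|\bar\phi_\rho\|_{L^2(M)}$ is unbounded as $\rho\to\infty$.
\end{enumerate}
\end{MainTheorem}

In flat space the control is global in time.

\begin{UnnumberedCorollary}
For a stable operator on Minkowski space there is a constant $C$ such that, for all $\rho>0$, all test functions $j$, and all times $x_0$ later than the support of $j$,
\[
\|d\bar\phi_\rho(x_0,\cdot)\|_{L^2(\R^{d-1})}\leq C\int_\R\|j(s,\cdot)\|_{L^2(\R^{d-1})}\,ds .
\]
\end{UnnumberedCorollary}

The third theorem concerns an individual sprinkling. To damp fluctuations we use Sorkin's smearing \cite{sorkin}. Given $\rho_0=\epsilon\rho$ with $0<\epsilon\leq1$, put
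\begin{align*}
b_n^\epsilon&=\sum_ib_i\binom ni\epsilon^i(1-\epsilon)^{n-i},\\
B_{\rho,\rho_0}\psi(x)&=\rho_0^{2/d}\Big(a\psi(x)+\epsilon\sum_{y\prec x}b^\epsilon_{n(y,x)}\psi(y)\Big).
\end{align*}
The mean of this operator is $\bar B_{\rho_0}$. We write $X=\OP(r)$ if $X/r$ is bounded in probability.

\begin{MainTheorem}\label{thm_random}
Let $(a,b)$ be stable and let $N,M,j$ be as above. Let $\phi_{\rho,\rho_0}$ solve $B_{\rho,\rho_0}\phi_{\rho,\rho_0}=j$ on a sprinkling $\mathcal C$ of $M$ with density $\rho$. If $\rho_0\to\infty$ and $\rho\geq\rho_0^{22}$, then
\[
\Big(\frac1\rho\sum_{x\in\mathcal C}|\phi_{\rho,\rho_0}(x)-\phi(x)|^2\Big)^{1/2}=\OP\big(\rho_0^{-\frac1{3d}}\big).
\]
\end{MainTheorem}

We now compare these statements with earlier work. The known continuum limits of layer operators concern $\bar B_\rho\phi$ for a fixed function $\phi$. The limit $(\Box-R/2)\phi$ was established for $d=4$ in \cite{bbd} under assumptions on the light cone, and the local part of the limit was computed in general in \cite{dg,glaser,belenchia}. Such results say nothing about the inverse of $\bar B_\rho$, as part (2) of Theorem \ref{thm_mean} shows. We know of no earlier convergence theorem for the solutions of \eqref{eq_layer} in four dimensions. Continuum nonlocal operators with a positive spectral density were studied in \cite{sa}, but for $d\geq3$ no layer operator has this property (Remark \ref{rem_sign}).

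Our description of the symbol draws on the classification of Lorentz-invariant, and more generally $\mathrm{SO}^+(p,q)$-invariant, valuations by Bernig and Faifman \cite{bf}. They place the invariant objects in a meromorphic family built from complex powers of the quadratic form, and analyse its residues according to the closed orbit which supports them. Here the family is that of M.~Riesz \cite{riesz}. Consistency means that the first residues on the light cone cancel, and a free polynomial factor remains.

Our construction has a parallel in \cite{bf}, where the interesting invariants lie outside the class of continuous valuations, but inside its completion in a norm on their Klain functions. We likewise complete the class of layer operators, in a norm on their Mellin transforms. The completion contains a symbol which visibly has no zeros, and having no zeros is an open condition in this norm. For even $d$ this symbol is the one of the two-dimensional operator. The passage from stability and consistency to convergence follows the classical pattern of Lax and Richtmyer.

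We do not compute $L_0(d)$, and the exponents in Theorems \ref{thm_mean} and \ref{thm_random} are not optimized. Spacetimes with cut points are not treated.

\subsection*{Plan of the paper}

Section \ref{sec_basic} fixes the notation. In Section \ref{sec_symbol} we express the symbol through the Riesz family, and in Section \ref{sec_construction} we prove Theorem \ref{thm_existence}. The main analytic work is in Section \ref{sec_curved}, where $\bar B_\rho$ is compared with a function of the curved wave operator. Theorem \ref{thm_random} is proved in Section \ref{sec_random}. The appendix shows that the volume of causal intervals has a smooth structure up to the light cone and the diagonal.

\section{Basic definitions}\label{sec_basic}

\subsection{Invariant distributions on Minkowski space}

Let $Q(x)=x_0^2-|\mathbf x|^2$, and let $C_+$ be the open future cone. If $F$ is a Lorentz-invariant tempered distribution supported in $\overline{C_+}$, then convolution with $F$ multiplies $e^{\zeta x_0+ik\cdot\mathbf x}$ by a holomorphic function $\widehat F(Z)$, which determines $F$.

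The Riesz distributions $\mathsf R_t$ form an entire family of such distributions, see \cite{riesz} or \cite[Chapter 1]{bgp}. We index them so that $\widehat{\mathsf R}_t=Z^t$. Then $\mathsf R_0=\delta$, $-\Box\mathsf R_t=\mathsf R_{t+1}$, and for $\Re t<1-\frac d2$,
\begin{equation}\label{eq_riesz}
Q^{-t-d/2}\,1_{C_+}=\pi^{d/2-1}2^{-2t-1}\,\Gamma\big(1-\tfrac d2-t\big)\,\Gamma(-t)\,\mathsf R_t .
\end{equation}
This continues the left hand side meromorphically. The poles of the first Gamma factor come from the light cone, and those of the second from its vertex.

Write $I\varphi(s)=\int_0^s\varphi$. By \eqref{eq_riesz},
\begin{equation}\label{eq_primitive}
\big((I\varphi)(Q)1_{C_+}\big)^\wedge=-4\,\partial_Z\big(\varphi(Q)1_{C_+}\big)^\wedge
\end{equation}
for powers $\varphi(s)=s^r$ with $\Re r>-1$, and hence for Mellin superpositions of such powers.

\subsection{Convex spacetimes}

Geodesic convexity of $N$ means that $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism from the domain of $\exp$ onto $N\times N$. Set $\sigma(x,\exp_xv)=-g(v,v)$. This is a smooth symmetric function with nondegenerate mixed Hessian $\partial_x\partial_y\sigma$. Two points are chronologically related if and only if $\sigma>0$.

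We fix a smooth Cauchy temporal function $\tau$ on $N$ \cite{bs}, and an auxiliary Riemannian metric. On compact sets we have $|d_y\sigma|\asymp\dist(x,y)$, and $\dist(x,y)\leq C(\tau(x)-\tau(y))$ whenever $y\ll x$.

An invariant distribution $F$ as above defines a retarded kernel $F(-\exp_x^{-1}y)$ on $N\times N$, which we again denote by $F$. Retarded operators on $N$ are regarded as operators on $L^2(M)$, through extension by zero and restriction. This is compatible with composition, because $J^+(M)\cap J^-(M)=M$.

\subsection{The expected solution}

Suppose $a\neq0$ and write $\bar B_\rho=a\rho^{2/d}(1-T)$. The kernel of $T$ is bounded and supported in $\{\tau(y)<\tau(x)\}$. Hence $\|T^k\|\leq C^k/(k-1)!$, and $\bar B_\rho$ is invertible on $L^2(M)$. The following observation goes back to the path sums of \cite{johnston}.

\begin{Lemma}\label{lem_mean}
We have $\bar\phi_\rho=\bar B_\rho^{-1}j$.
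\end{Lemma}

\proof
The Neumann series expresses $\phi_\rho(x)$ as a sum over chains $x=x_0\succ\dots\succ x_k$ of
\[
\frac1{a\rho^{2/d}}\,j(x_k)\prod_{i=1}^k\frac{-b_{n(x_i,x_{i-1})}}a .
\]
The open intervals between consecutive points of a chain are disjoint and contain no point of the chain. So the numbers $n(x_i,x_{i-1})$ are independent Poisson variables. By the Mecke formula, the chains of length $k$ contribute $(a\rho^{2/d})^{-1}T^kj(x)$ to the expectation. The series converges absolutely, by the same factorial bound as above.
\endproof

\section{The symbol of a layer operator}\label{sec_symbol}

\subsection{Decomposition along the Riesz family}

The Mellin transform of the function $f$ in \eqref{eq_mean} is $\Gamma(s)p(s)$, where
\[
p(s)=\sum_nb_n\frac{s(s+1)\cdots(s+n-1)}{n!}.
\]
The map $b\mapsto p$ is a bijection onto the real polynomials, and it takes $D$ to multiplication by $s$. We apply Mellin inversion, substitute $s=1+\alpha t$, and use \eqref{eq_riesz}. This gives
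\begin{multline}\label{eq_mellin}
f(c_dQ^{d/2})1_{C_+}=\frac{\gamma_d}{2\pi i}\int\Gamma(1+\alpha t)\,p(1+\alpha t)\\
\cdot\Gamma\big(1-\tfrac d2-t\big)\Gamma(-t)\,e_d^{-t}\,\mathsf R_t\,dt,
\end{multline}
the integral being over a vertical line with $-\frac d2<\Re t<1-\frac d2$. Replacing $\mathsf R_t$ by $Z^t$ yields $-a-h(Z)$. Thanks to the exponential decay of $\Gamma(1+\alpha t)$, the resulting integral converges locally uniformly on $\Pi$.

For a function $\Phi$ holomorphic near the strip $-\frac14\leq\Re t\leq\frac54$, let $\|\Phi\|$ be the supremum of $(1+|t|)^3|\Phi(t)|$ over this strip. If $\|\Phi\|<\infty$, set
\[
H[\Phi](z):=-\frac1{2\pi i\,\Gamma(\nu)}\int_{\Re t=1/2}\Gamma(-t)\Gamma(\nu-t)\Phi(t)z^t\,dt,\qquad z\in\Pi .
\]

\begin{Lemma}\label{lem_H}
The function $H[\Phi]$ is continuous on $\Pi$, and
\[
|H[\Phi](z)-\Phi(0)|\leq C\|\Phi\||z|^{-1/4},\qquad\Big|H[\Phi](z)-\frac{\Phi(1)}{\nu-1}z\Big|\leq C\|\Phi\||z|^{5/4}.
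\]
In particular, $|H[\Phi](z)|\leq C\|\Phi\|\min(1,|z|)$.
\end{Lemma}

\proof
By Stirling's formula, $|\Gamma(-t)\Gamma(\nu-t)z^t|\leq C(1+|t|)^{3/2}|z|^{\Re t}$ for $z\in\Pi$ and $t$ in the strip, away from the poles $t=0$ and $t=1$. Move the contour to $\Re t=-\frac14$, respectively $\Re t=\frac54$. The residues of $\Gamma(-t)$ at $0$ and $1$ are $-1$ and $1$.
\endproof

The next proposition restates the consistency conditions of \cite{ass}.

\begin{Proposition}\label{prop_consistent}
A layer operator is consistent if and only if there is a polynomial $q$ with
\[
p(1+\alpha t)=q(t)\prod_{i=1}^m\Big(i-\frac d2-t\Big),
\]
such that $\Phi(t):=\Gamma(1+\alpha t)q(t)$ satisfies
\begin{equation}\label{eq_normalization}
a=-\gamma_d\Gamma(\nu)\Phi(0),\qquad\gamma_d\Gamma(\nu-1)\Phi(1)=e_d .
\end{equation}
In this case $h(Z)=\gamma_d\Gamma(\nu)H[\Phi](Z/e_d)$.
\end{Proposition}

\proof
Move the contour in \eqref{eq_mellin} to $\Re t=\frac54$. We cross the light cone poles $t_i=i-\frac d2\leq1$, $1\leq i\leq m$. If $p(1+\alpha t_i)\neq0$, then the expansion of $h$ at the origin contains a nonzero multiple of $Z^{t_i}$, or of $Z^{t_i}\log Z$ when $t_i\in\{0,1\}$. This contradicts consistency.

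If $p$ vanishes at all these points, then $\Gamma(1-\frac d2-t)p(1+\alpha t)=\Gamma(\nu-t)q(t)$, and
\[
h(Z)=-a-\gamma_d\Gamma(\nu)\Phi(0)+\gamma_d\Gamma(\nu)H[\Phi](Z/e_d).
\]
Now use Lemma \ref{lem_H}.
\endproof

\subsection{The spectral density}

\begin{Proposition}\label{prop_spectral}
For a stable operator,
\[
-h(Z)=a+\int_0^\infty\frac{\beta(\mu)\,d\mu}{Z+\mu},\qquad-\frac1{h(Z)}=\frac1a-\frac1Z-\int_0^\infty\frac{\tilde\beta(\mu)\,d\mu}{Z+\mu},
\]
where $|\beta(\mu)|\leq C\min(\mu^{5/4},\mu^{-5/4})$ and $|\tilde\beta(\mu)|\leq C\min(\mu^{-3/4},\mu^{-5/4})$.
\end{Proposition}

\proof
By Lemma \ref{lem_H}, $h+a=O(|Z|^{-1/4})$ at infinity and $h=Z+O(|Z|^{5/4})$ at the origin. Stability then gives $|h|\geq c\min(1,|Z|)$ on $\Pi$. Apply Cauchy's formula along the negative axis to $h+a$ and to $1/h+1/a-1/Z$. We obtain the two representations, with
\[
\beta(\mu)=\frac1\pi\Im h(-\mu+i0),\qquad\tilde\beta(\mu)=\frac{\beta(\mu)}{|h(-\mu+i0)|^2}.
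\]
Since $\Gamma(-t)\sin\pi t=-\pi/\Gamma(1+t)$,
\begin{equation}\label{eq_beta}
\beta(\mu)=\frac{\gamma_d}{2\pi i}\int_{\Re t=1/2}\frac{\Gamma(1+\alpha t)}{\Gamma(1+t)}\,q(t)\,\Gamma(\nu-t)\Big(\frac\mu{e_d}\Big)^t\,dt .
\end{equation}
For every $d\geq2$ the integrand is holomorphic in $|\Re t|<\frac32$ and decays exponentially. Moving the contour to $\Re t=\pm\frac54$ bounds $\beta$, and hence $\tilde\beta$.
\endproof

\begin{Remark}\label{rem_sign}
Formula \eqref{eq_beta} holds for every consistent operator. For $d\geq3$ its integrand vanishes at $t=-1$, so $\int\beta\,d\mu=0$. Thus $\beta$ changes sign, and stability cannot come from positivity of the spectral density.
\end{Remark}

\section{Construction of stable operators}\label{sec_construction}

\subsection{A limit symbol without zeros}

\begin{Lemma}\label{lem_limit}
Let $\Phi_\infty(t)=\Gamma(1+t)$. There is $\eta>0$ such that $H[\Phi]$ has no zero on $\Pi$ whenever $\|\Phi-\Phi_\infty\|<\eta$.
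\end{Lemma}

\proof
We have $-\Gamma(-t)\Gamma(1+t)=\pi/\sin\pi t$, and the inverse Mellin transform of this function is $z/(z+1)$. Therefore
\[
H[\Phi_\infty](z)=\frac1{\Gamma(\nu)}\int_0^\infty\frac z{z+\mu}\,\mu^{\nu-1}e^{-\mu}\,d\mu .
\]
This is positive for $z>0$, and its imaginary part has the sign of $\Im z$. On the two sides of the negative axis, the imaginary part equals $\pm\pi|z|^\nu e^{-|z|}/\Gamma(\nu)$. So there is no zero on $\Pi$.

By the asymptotics in Lemma \ref{lem_H}, it follows that $|H[\Phi_\infty](z)|\geq c\min(1,|z|)$. The last estimate of that lemma, applied to $\Phi-\Phi_\infty$, finishes the proof.
\endproof

\subsection{Proof of Theorem \ref{thm_existence}}

\proof
Since $D$ acts on $p$ as multiplication by $s$, the operator in the theorem satisfies the conditions of Proposition \ref{prop_consistent}, with
\[
\Phi(t)=\kappa L^{\alpha t}\Phi_L(t),\qquad\Phi_L(t):=L^{-\alpha t}\sum_{n\leq L^2}w_n\frac{\Gamma(n+1+\alpha t)}{n!}.
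\]
Clearly $a\neq0$, and $H[\Phi](z)=\kappa H[\Phi_L](L^\alpha z)$. By Lemma \ref{lem_limit}, it is enough to prove that $\|\Phi_L-\Phi_\infty\|\to0$.

Let $\tilde w_n$ be given by the formula for $w_n$ for all $n\geq0$, and let $\tilde\Phi_L$ be the corresponding infinite sum. In the strip we have $|n+i+\alpha t|\geq c(1+|t|)$ for $i=1,2,3$. Consequently
\[
(1+|t|)^3\frac{|\Gamma(n+1+\alpha t)|}{n!}\leq C\frac{|\Gamma(n+4+\alpha t)|}{n!}\leq C(n+1)^5 .
\]
For $n>L^2$ we have $\tilde w_n\leq\exp(-n^{\alpha/2})$ and $|L^{-\alpha t}|\leq n$. Thus $\|\tilde\Phi_L-\Phi_L\|\to0$.

Let $S>0$ be a one-sided stable random variable of index $\alpha$, with $S=1$ if $\alpha=1$. It satisfies \cite{zolotarev}
\[
\E\,e^{-vS}=e^{-v^\alpha}\quad(v\geq0),\qquad\E\,S^{-\alpha t}=\frac{\Gamma(1+t)}{\Gamma(1+\alpha t)}\quad(\Re t>-1).
\]
Put $\epsilon=1-e^{-S/L}$. Then $\tilde w_n=\E\,\epsilon(1-\epsilon)^n$, and the binomial series gives
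\[
\tilde\Phi_L(t)=\Gamma(1+\alpha t)\,\E\,(L\epsilon)^{-\alpha t}.
\]
As $L\to\infty$ we have $L\epsilon\to S$, and always $\frac12\min(S,1)\leq L\epsilon\leq S$. Hence in the strip, $|(L\epsilon)^{-\alpha t}|$ is dominated by the integrable variable $C(1+S^{\alpha/4}+S^{-5\alpha/4})$.

It follows that $\E(L\epsilon)^{-\alpha t}$ is uniformly bounded in the strip, and converges locally uniformly to $\Gamma(1+t)/\Gamma(1+\alpha t)$. The factor $\Gamma(1+\alpha t)$ decays exponentially, so $\|\tilde\Phi_L-\Phi_\infty\|\to0$.
\endproof

\subsection{The minimal operators}

The minimal operator is the consistent operator for which $q$ is constant.

\begin{Proposition}\label{prop_minimal}
For all sufficiently large $d$, the symbol of the minimal operator has a zero in $\C\setminus(-\infty,0]$.
\end{Proposition}

\proof
Let $d\to\infty$ with fixed parity. Then $\Gamma(1+\alpha t)\to1$ boundedly on $\Re t=\frac12$. So $H[\Gamma(1+\alpha t)](z)$ converges, locally uniformly for $|\arg z|<\pi$, to $1-F(2\sqrt z)$. Here
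\[
F(y)=\frac2{\Gamma(\nu)}\Big(\frac y2\Big)^\nu\mathrm K_\nu(y)=c\,y^{\nu-\frac12}e^{-y}\big(1+O(|y|^{-1})\big),\qquad c>0,
\]
and $\mathrm K_\nu$ is the modified Bessel function.

Set $y_k=2\pi ik+(\nu-\frac12)\log(2\pi ik)+\log c$. As $k\to\infty$, we have $\Re y_k\to\infty$ and $F(y_k+w)\to e^{-w}$ uniformly for $|w|\leq1$. By Hurwitz's theorem, $F$ takes the value $1$ in the open right half plane. A second application of Hurwitz's theorem proves the claim.
\endproof

\section{Stability on curved spacetimes}\label{sec_curved}

Until the proof of part (2) of Theorem \ref{thm_mean}, we fix a stable operator. We write
\[
K=\rho^{2/d},\qquad P=-\Box+\frac R2,\qquad\varphi(s)=f(c_ds^{d/2})1_{s>0},
\]
and assume that $K$ is large. The zeros of $p$ in Proposition \ref{prop_consistent} say that
\begin{equation}\label{eq_moments}
\int_0^\infty\varphi(s)s^i\,ds=0,\qquad0\leq i<m .
\end{equation}
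Let $u$ be the smooth positive function from Lemma \ref{lem_volume}. On $M\times M$, the integral kernel in \eqref{eq_mean} equals
\begin{equation}\label{eq_kernel}
K^{1+d/2}\varphi(Ku\sigma)1_{y\ll x}
\end{equation}
up to a uniformly exponentially small error. Indeed, the two agree when $\sigma$ is small, and both are exponentially small otherwise. This error does not affect any of the estimates below, and we omit it.

\subsection{Consistency}

The value of the limit in the next statement is known from \cite{dg,bbd,belenchia}. We need a uniform rate.

\begin{Proposition}\label{prop_rate}
If $\phi\in C^\infty(N)$ vanishes outside $J^+(M)$, then $\bar B_\rho\phi=-P\phi+O(K^{-1/4})$ uniformly on $M$.
\end{Proposition}

\proof
We may multiply $\phi$ by a compactly supported cutoff which equals $1$ near $\overline M$. Fix $x\in M$. For $y=\exp_x(-v)$ put
\[
\Psi_t(v)=u(x,y)^{-t-d/2}\phi(y)\Jac(v),
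\]
where $\Jac$ is the volume density in normal coordinates. By \eqref{eq_mellin},
\[
\bar B_\rho\phi(x)=aK\phi(x)+\frac{K\gamma_d}{2\pi i}\int\Gamma(-t)\Gamma(\nu-t)\Phi(t)(e_dK)^{-t}\langle\mathsf R_t,\Psi_t\rangle\,dt .
\]
Write $\mathsf R_t=(-\Box)^k\mathsf R_{t-k}$ with $k$ large. Then \eqref{eq_riesz} shows that $\Gamma(-t)\Gamma(\nu-t)\langle\mathsf R_t,\Psi_t\rangle$ grows at most polynomially in vertical strips, uniformly in $x$. Since $\Phi$ decays exponentially, we may move the contour to $\Re t=\frac54$.

By \eqref{eq_normalization}, the residue at $t=0$ cancels $aK\phi(x)$, and we get
\[
\bar B_\rho\phi(x)=-\langle\mathsf R_1,\Psi_1\rangle+O(K^{-1/4})=\Box_v\Psi_1(0)+O(K^{-1/4}).
\]
We have $\Jac=1-\frac16\Ric(v,v)+O(|v|^3)$, and by \eqref{eq_myrheim},
\[
u^{-1-d/2}=1-\frac{(d+2)\Ric(v,v)+R\,g(v,v)}{24(d+1)}+O(|v|^3).
\]
Therefore $\Box_v\Psi_1(0)=\Box\phi(x)-\frac R3\phi(x)-\frac R6\phi(x)$.
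\endproof

\subsection{The model operator}

For $\mu\geq0$, let $G_\mu$ be the retarded Green operator of $P+\mu$. Fix $\tau_1>\sup_M\tau$, and let $\|\cdot\|_\lambda$ be the norm of $L^2(\{\tau<\tau_1\},e^{-2\lambda\tau}dx)$. The same symbol denotes the operator norm on the subspace $L^2(M)$.

The set $J^+(\overline M)\cap\{\tau\leq\tau_1\}$ is compact. The usual energy inequality, with multiplier $e^{-2\lambda\tau}\nabla\tau$, gives
\begin{equation}\label{eq_energy}
\lambda\|dG_\mu\psi\|_\lambda+\lambda^2\|G_\mu\psi\|_\lambda\leq C\|\psi\|_\lambda,\qquad\psi\in L^2(M),\ \lambda\geq\lambda_0 .
\end{equation}
The constants do not depend on $\mu$, since the mass term enters the energy with a positive sign.

Guided by Proposition \ref{prop_spectral}, we define operators on $L^2(M)$ by
\[
\mathcal B_K=aK+K^2\int_0^\infty\beta(\mu)G_{K\mu}\,d\mu,\qquad\mathcal G_K=\frac1{aK}-G_0-\int_0^\infty\tilde\beta(\mu)G_{K\mu}\,d\mu .
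\]

\begin{Lemma}\label{lem_inverse}
We have $\mathcal B_K\mathcal G_K=1$.
\end{Lemma}

\proof
The bounded family $A_\mu=KG_{K\mu}$ satisfies $A_\mu-A_{\mu'}=(\mu'-\mu)A_\mu A_{\mu'}$. We must show that
\begin{equation}\label{eq_product}
\Big(a+\int\beta A_\mu\,d\mu\Big)\Big(\frac1a-A_0-\int\tilde\beta A_\mu\,d\mu\Big)=1 .
\end{equation}
Expand the product. We have $A_\mu A_0=(A_0-A_\mu)/\mu$, and $\beta(\mu)/\mu$ is integrable. In the double integral, the region $|\mu-\mu'|>\epsilon$ contributes
\[
\int A_\mu\big(\beta\,\mathcal H_\epsilon\tilde\beta+\tilde\beta\,\mathcal H_\epsilon\beta\big)(\mu)\,d\mu,\qquad\mathcal H_\epsilon\beta(\mu):=\int_{|\mu'-\mu|>\epsilon}\frac{\beta(\mu')\,d\mu'}{\mu'-\mu}.
\]
Since $\beta\in L^5$ and $\tilde\beta\in L^{5/4}$, the truncated Hilbert transforms converge in these spaces. So the bracket converges in $L^1$ as $\epsilon\to0$.

Thus the left hand side of \eqref{eq_product} equals $1+\int A_\mu\,d\xi(\mu)$, where $\xi$ is a finite signed measure on $[0,\infty)$ which does not depend on the family $A_\mu$. For the scalar families $A_\mu=(Z+\mu)^{-1}$, $Z>0$, equation \eqref{eq_product} holds by Proposition \ref{prop_spectral}. Hence the Stieltjes transform of $\xi$ vanishes, and $\xi=0$.
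\endproof

We next describe the kernel of $\mathcal B_K$. Let $W_i(x,y)$ be the Hadamard coefficients of $P$, see \cite[Chapter 2]{bgp}. They are smooth, and $W_0=1+O(\dist^2)$. Put $\varphi_i=(4^ii!)^{-1}I^i\varphi$.

\begin{Lemma}\label{lem_hadamard}
Let $J\geq\frac d2+5$ be an integer. Up to an operator with $\|\cdot\|_\lambda\leq C$, the kernel of $\mathcal B_K-aK$ is
\[
\sum_{i=0}^JK^{1+d/2-i}\,W_i\,\varphi_i(K\sigma)1_{y\ll x}.
\]
\end{Lemma}

\proof
Let $\mathsf R_\mu^i=\sum_{k\geq0}\binom{i+k-1}k(-\mu)^k\mathsf R_{-i-k}$ be the invariant distribution with transform $(Z+\mu)^{-i}$. With $P$ acting in $x$, one has \cite[Sections 1.4 and 2.1]{bgp}
\[
P(W\mathsf R_{-k-1})=(PW)\mathsf R_{-k-1}+\big(W+\tfrac1k\mathcal DW\big)\mathsf R_{-k},\qquad k\geq1,
\]
where $\mathcal D$ is a radial transport operator independent of $k$. The Hadamard coefficients satisfy
\[
\mathcal DW_0=0,\qquad P(W_0\mathsf R_{-1})=\delta+(PW_0)\mathsf R_{-1},\qquad\big(1+\tfrac1i\mathcal D\big)W_i=-PW_{i-1}.
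\]
Summing the series, we find for $i\geq1$
\[
(P+\mu)(W_i\mathsf R_\mu^{i+1})=(PW_i)\mathsf R_\mu^{i+1}-(PW_{i-1})\mathsf R^i_\mu .
\]
For $i=0$ the last term is replaced by $+\delta$. The sum over $i$ telescopes, and so
\begin{equation}\label{eq_parametrix}
G_\mu=\sum_{i=0}^JW_i\mathsf R_\mu^{i+1}-G_\mu\circ\big((PW_J)\mathsf R_\mu^{J+1}\big).
\end{equation}

The distributions $\mathsf R^{i+1}_\mu$ are bounded uniformly in $\mu\geq0$, because $|Z+\mu|\geq1$ when $\Re\zeta=1$. The transform of $K^2\int\beta(\mu)\mathsf R^{i+1}_{K\mu}\,d\mu$ is
\[
K^{1-i}\frac{(-1)^i}{i!}\widehat F^{(i)}(Z/K),\qquad F=\varphi(Q)1_{C_+}.
\]
By \eqref{eq_primitive}, this distribution equals $K^{1+d/2-i}\varphi_i(KQ)1_{C_+}$. This accounts for the sum in \eqref{eq_parametrix}.

Finally, $\mathsf R_\mu^{J+1}$ is a constant multiple of $(Q/\mu)^{r/2}\mathrm J_r(\sqrt{\mu Q})1_{C_+}$, where $\mathrm J_r$ is the Bessel function of order $r=J+1-\frac d2\geq6$. It is therefore bounded by $C(1+\mu)^{-3}$ on bounded sets. By \eqref{eq_energy} and $|\beta(\mu)|\leq C\mu$, the last term of \eqref{eq_parametrix} contributes an operator of norm at most
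\[
CK^2\int_0^\infty\mu(1+K\mu)^{-3}\,d\mu\leq C .
\]
\endproof

\subsection{Comparison with the model}

We use H\"ormander's theorem \cite[Theorem 1.1]{hoermander}. It states that an operator on $\R^d$ with kernel $A(x,y)e^{i\theta S(x,y)}$, where $A\in C_c^\infty$ and the real phase $S$ has nondegenerate mixed Hessian on the support of $A$, has $L^2$ norm at most $C|\theta|^{-d/2}$. The constant depends only on the size of the support, on finitely many derivatives of $A$ and $S$, and on a lower bound for the Hessian determinant.

\begin{Lemma}\label{lem_oscillatory}
Let $0<\ell\leq C$. Suppose that $A(x,y)$ is supported in a fixed compact subset of $N\times N$ and in $\{\dist(x,y)\leq C\ell\}$, and that $|\partial^kA|\leq C_k\ell^{-k}$ for all $k$. Then the operator with kernel $Ae^{i\theta\sigma}$ has $L^2$ norm at most $C\min(1,|\theta|^{-d/2})$.
\end{Lemma}

\proof
The bound $C$ is trivial. For the other one, cover $N$ with bounded overlap by coordinate balls of radius comparable to $\ell$, and rescale each to unit size. The phases $\ell^{-2}\sigma$ then form a bounded set in $C^\infty$, with uniformly nondegenerate mixed Hessians. Each piece thus has norm at most $C\ell^d(|\theta|\ell^2)^{-d/2}$, and the pieces are almost orthogonal.
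\endproof

\begin{Proposition}\label{prop_comparison}
Let $E_K=\bar B_\rho-\mathcal B_K$ and $\lambda\geq\lambda_0$. Then
\begin{equation}\label{eq_L2}
\|E_K\|_\lambda\leq C(K\lambda^{-2}+\log K).
\end{equation}
If $\psi\in H^1(\{\tau<\tau_1\})$ vanishes outside $J^+(M)$, then
\begin{equation}\label{eq_H1}
\|E_K(\psi|_M)\|_\lambda\leq C\big(\|d\psi\|_\lambda+\log K\,\|\psi\|_\lambda\big).
\end{equation}
\end{Proposition}

\proof
By \eqref{eq_kernel} and Lemma \ref{lem_hadamard}, we have to estimate the following kernels, restricted to $y\ll x$:
\begin{align*}
k_0&=K^{1+d/2}\big(\varphi(Ku\sigma)-W_0\,\varphi(K\sigma)\big),\\
k_i&=K^{1+d/2-i}\,W_i\,\varphi_i(K\sigma),\qquad1\leq i\leq J .
\end{align*}
We multiply them by fixed cutoffs in $x$ and $y$, compactly supported in $\{\tau<\tau_1\}$ and equal to $1$ on $\overline M$. In \eqref{eq_H1} we may integrate over all $y\in N$, since $\psi$ vanishes on $J^-(M)\setminus M$. Passing to the norm $\|\cdot\|_\lambda$ amounts to multiplying a kernel by $e^{-\lambda r}$, where $r=\tau(x)-\tau(y)>0$.

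\emph{Step 1: bounded kernels.} By \eqref{eq_moments}, $\varphi_i$ is rapidly decreasing for $i\leq m$ and has $m-i$ vanishing moments. For $i>m$ it follows that $|\varphi_i(s)|\leq C(1+s)^{i-m-1}$, so that $|k_i|\leq CK^{d/2-m}\leq C$. From now on $i\leq m$.

\emph{Step 2: dyadic decomposition.} Use a smooth partition of unity in $r$, with one piece supported in $r\leq2K^{-1/2}$, and $O(\log K)$ pieces supported in $\ell\leq r\leq4\ell$, where $\ell=2^kK^{-1/2}$, $k\geq0$.

On the first piece, $\dist(x,y)\leq CK^{-1/2}$. Both $u-1$ and $W_0-1$ are $O(\dist^2)$, and $s\varphi'(s)$ is bounded. Hence all kernels are $O(K^{d/2})$ there, and Schur's test bounds the operators by a constant.

On a piece of scale $\ell$, the kernels vanish unless $\dist(x,y)\leq C\ell$. We include in the cutoff $\chi_\ell(x,y)$ a factor expressing this. The restriction $y\ll x$ is now automatic, since $r>0$ and $\varphi_i$ vanishes on the negative axis. Moreover,
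\[
|\partial^k(e^{-\lambda r}\chi_\ell)|\leq C_k\ell^{-k}e^{-\lambda\ell/2}.
\]
Write $\varphi_i(s)=\int\check\varphi_i(\omega)e^{i\omega s}d\omega$. The functions $(s\partial_s)^k\varphi_i$ are rapidly decreasing, have bounded variation, and have $m-i$ vanishing moments. Therefore
\begin{equation}\label{eq_fourier}
|(\omega\partial_\omega)^k\check\varphi_i(\omega)|\leq C_k\min(|\omega|^{m-i},|\omega|^{-1}).
\end{equation}
The truncated Fourier integrals converge boundedly and almost everywhere, so we may estimate operator norms under the integral sign. We will use repeatedly that $m-1-\frac d2\geq-\frac12$.

\emph{Step 3: the kernels $k_i$, $1\leq i\leq m$.} By Lemma \ref{lem_oscillatory}, a piece has norm at most
\[
CK^{1+d/2-i}\int|\check\varphi_i(\omega)|\min\big(1,(K|\omega|)^{-d/2}\big)\,d\omega .
\]
The range $|\omega|\leq1/K$ contributes $O(K^{d/2-m})$, and the range $|\omega|\geq1$ contributes $O(K^{1-i})$. In between, $K^{1-i}|\omega|^{m-i-d/2}\leq|\omega|^{m-1-d/2}$, which is integrable. So each piece is $O(1)$, and their sum is $O(\log K)$.

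\emph{Step 4: the kernel $k_0$.} A piece equals $K^{1+d/2}\int A_\omega e^{iK\omega\sigma}d\omega$, where
\[
A_\omega=\chi_\ell\cdot\big(u^{-1}\check\varphi_0(\omega/u)-W_0\,\check\varphi_0(\omega)\big).
\]
The bracket vanishes to second order on the diagonal. By \eqref{eq_fourier},
\[
|\partial^kA_\omega|\leq C_k\ell^{2-k}\,\vartheta(\omega),\qquad\vartheta(\omega):=\min(|\omega|^m,|\omega|^{-1}).
\]
Both $\vartheta(\omega)|\omega|^{-d/2}$ and $\vartheta(\omega)|\omega|^{-d/2-1}$ are integrable. Lemma \ref{lem_oscillatory} bounds the weighted norm of the piece by $CK\ell^2e^{-\lambda\ell/2}$. The sum over $\ell$ is $O(K\lambda^{-2})$, and \eqref{eq_L2} follows.

For \eqref{eq_H1}, note that $|d_y\sigma|\geq c\ell$ on the support of $\chi_\ell$. The vector field $X=\nabla_y\sigma/|\nabla_y\sigma|^2$, taken in the auxiliary metric, satisfies $|\partial^kX|\leq C_k\ell^{-1-k}$ there, and
\[
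e^{iK\omega\sigma}=(iK\omega)^{-1}Xe^{iK\omega\sigma}.
\]
Integrate by parts in $y$. We obtain an amplitude of size $\ell\,\vartheta(\omega)/(K|\omega|)$ acting on $d\psi$, and one of size $\vartheta(\omega)/(K|\omega|)$ acting on $\psi$. Each derivative of these amplitudes costs a factor $\ell^{-1}$. By Lemma \ref{lem_oscillatory}, the piece applied to $\psi$ has norm at most $C(\ell\|d\psi\|_\lambda+\|\psi\|_\lambda)$. Summing over $\ell$ gives \eqref{eq_H1}.
\endproof

\begin{Proposition}\label{prop_stability}
The norm of $\bar B_\rho^{-1}$ on $L^2(M)$ is at most $\exp(C\sqrt{\log\rho})$.
\end{Proposition}

\proof
Apply \eqref{eq_L2} to the term $\frac1{aK}$ of $\mathcal G_K$, and apply \eqref{eq_H1} and \eqref{eq_energy} to the other terms. Since $\tilde\beta$ is integrable,
\[
\|E_K\mathcal G_K\|_\lambda\leq C\Big(\frac{\log K}K+\frac1\lambda+\frac{\log K}{\lambda^2}\Big).
\]
For $\lambda=C_1\sqrt{\log K}$ with $C_1$ and $K$ large, this is at most $\frac12$. By Lemma \ref{lem_inverse}, $\bar B_\rho\mathcal G_K=1+E_K\mathcal G_K$. Hence $\|\bar B_\rho^{-1}\|_\lambda\leq2\|\mathcal G_K\|_\lambda\leq C$. Removing the weight costs a factor $e^{C\lambda}$.
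\endproof

\subsection{Proof of Theorem \ref{thm_mean}}

\proof
(1) The solution $\phi=-G_0j$ is smooth and vanishes outside $J^+(M)$. By Lemma \ref{lem_mean}, $\bar\phi_\rho-\phi=\bar B_\rho^{-1}(j-\bar B_\rho\phi)$. By Propositions \ref{prop_rate} and \ref{prop_stability}, its norm is at most
\[
C\exp(C\sqrt{\log\rho})\,\rho^{-\frac1{2d}}=O\big(\rho^{-\frac1{3d}}\big).
\]

(2) Suppose $h(Z_0)=0$, and set $\psi=\exp(\sqrt{KZ_0}\,x_0)$, where $\Re\sqrt{Z_0}>0$. Then $\bar B_\rho\psi=0$ on Minkowski space. After a translation, $M$ contains the compact set $Y=J^-(o)\cap\{x_0\geq-\delta\}$ for some $\delta>0$, where $o=(\delta,\mathbf 0)$.

Take a smooth function $\chi(x_0)$ which vanishes for $x_0\leq-\delta$ and equals $1$ for $x_0\geq0$. Take $\eta\in C_c^\infty(M)$ equal to $1$ on $Y$, and put
\[
j_\rho=\eta\,\bar B_\rho(\chi\psi)=-\eta\,\bar B_\rho((1-\chi)\psi).
\]
The function $(1-\chi)\psi$ is supported in $\{x_0\leq0\}$ and decays exponentially towards the past. So each $C^k$ norm of $j_\rho$ grows at most polynomially in $K$.

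On the other hand, $\bar B_\rho^{-1}j_\rho=\chi\psi$ on $J^-(o)\cap M$, by uniqueness for the retarded equation. Thus $\|\bar B_\rho^{-1}j_\rho\|_{L^2(M)}\geq c\,e^{c\sqrt K}$. Hence the maps $\bar B_\rho^{-1}$, from the Fr\'echet space of smooth functions supported in $\operatorname{supp}\eta$ to $L^2(M)$, are not equicontinuous along any sequence $\rho\to\infty$. The Banach--Steinhaus theorem provides the required $j$.
\endproof

\proof[Proof of the Corollary]
On Minkowski space, $\bar B_\rho$ and $\mathcal B_K$ have the same symbol, so $\bar\phi_\rho=\mathcal G_Kj$ for every $\rho>0$. The local term of $\mathcal G_Kj$ vanishes at the times in question. Each $G_\mu j$ satisfies the stated inequality with constant $1$, by the Klein--Gordon energy identity. We may take $C=1+\|\tilde\beta\|_{L^1}$.
\endproof

\section{Convergence of the random solutions}\label{sec_random}

\proof[Proof of Theorem \ref{thm_random}]
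Let $\mathsf m=\rho^{-1}\sum_{x\in\mathcal C}\delta_x$. Norms in this proof are those of $L^2(\mathsf m)$, unless stated otherwise. Write
\[
\bar B_{\rho_0}=a\rho_0^{2/d}(1-T),\qquad B_{\rho,\rho_0}=a\rho_0^{2/d}(1-\tilde T).
\]
The kernel of $T$ with respect to volume, and that of $\tilde T$ with respect to $\mathsf m$, are
\[
k(x,y)=-\frac{\rho_0}af(\rho_0V(y,x))1_{y\ll x},\qquad\tilde k(x,y)=-\frac{\rho_0}ab^\epsilon_{n(y,x)}1_{y\ll x}.
\]
Let $T_{\mathsf m}$ be the operator with kernel $k$ with respect to $\mathsf m$.

The number $b_n^\epsilon$ is the mean of $b_i$ over a binomial variable $i$ with parameters $n$ and $\epsilon$. Hence $|b^\epsilon_{n+1}-b^\epsilon_n|\leq C\epsilon$. For given $x,y$, the variable $n(y,x)$ is Poisson with mean $\rho V\leq C\rho$. It follows that $\tilde k(x,y)$ has mean $k(x,y)$ and variance at most $C\rho_0^2\epsilon^2\rho=C\rho_0^4/\rho$. The Mecke formula, applied to the Hilbert--Schmidt norm, gives
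\begin{equation}\label{eq_fluctuation}
\|\tilde T-T_{\mathsf m}\|=\OP(\rho_0^2\rho^{-1/2}).
\end{equation}

By Proposition \ref{prop_stability}, $(1-T)^{-1}$ has norm at most $C\rho_0^2$ on $L^2(M)$. Write
\[
(1-T)^{-1}=1+U,\qquad U=T+T(1-T)^{-1}T .
\]
Since $|k|\leq C\rho_0$, the kernel $r$ of $U$ satisfies $|r|\leq C\rho_0^4$. It vanishes unless $y\ll x$, and $r(x,y)=k(x,y)+\int r(x,z)k(z,y)\,dz$.

Let $U_{\mathsf m}$ have kernel $r$ with respect to $\mathsf m$. Then $\|U_{\mathsf m}\|=\OP(\rho_0^4)$, and the kernel of $(1+U_{\mathsf m})(1-T_{\mathsf m})-1$ is
\[
\int r(x,z)k(z,y)\,\big(dz-d\mathsf m(z)\big).
\]
For given $x,y$ this has mean zero and variance at most $C\rho_0^{10}/\rho$. Together with \eqref{eq_fluctuation}, we obtain
\[
(1+U_{\mathsf m})(1-\tilde T)=1+\OP(\rho_0^6\rho^{-1/2}).
\]
The error tends to zero, and therefore $\|(1-\tilde T)^{-1}\|=\OP(\rho_0^4)$.

The function $\bar\phi_{\rho_0}=(a\rho_0^{2/d})^{-1}(1+U)j$ is bounded by $C\rho_0^4$. On $\mathcal C$ we have
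\[
(1-\tilde T)(\phi_{\rho,\rho_0}-\bar\phi_{\rho_0})=(\tilde T-T_{\mathsf m})\bar\phi_{\rho_0}+(T_{\mathsf m}-T)\bar\phi_{\rho_0}.
\]
The first term is $\OP(\rho_0^6\rho^{-1/2})$ by \eqref{eq_fluctuation}. The second has, at each given point, mean zero and variance at most $C\rho_0^{10}/\rho$. Hence
\[
\|\phi_{\rho,\rho_0}-\bar\phi_{\rho_0}\|=\OP(\rho_0^{10}\rho^{-1/2})=\OP(\rho_0^{-1}).
\]
Finally, $\E\|\bar\phi_{\rho_0}-\phi\|^2=\|\bar\phi_{\rho_0}-\phi\|_{L^2(M)}^2$, which is estimated in Theorem \ref{thm_mean}.
\endproof

\begin{appendix}

\section{The volume of causal intervals}

\subsection{A division lemma}

\begin{Lemma}\label{lem_division}
Let $F(\xi,\eta,\varpi)$ be a smooth function of $\xi,\eta\in\R^d$ and of parameters $\varpi$, which vanishes whenever $\xi\wedge\eta=0$. Then locally $F=Q(A\xi,\eta)$, where $A$ is a smooth function with values in $\mathfrak{so}(Q)$.
\end{Lemma}

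\proof
The claim is that $F$ lies in the ideal generated by the minors $\xi_i\eta_j-\xi_j\eta_i$. An ideal generated by finitely many analytic functions contains $F$ as soon as the Taylor series of $F$ at each point lies in the corresponding ideal of formal power series \cite[Chapter VI, \S1]{malgrange}.

Away from $\xi=\eta=0$, the set $\{\xi\wedge\eta=0\}$ is a submanifold which the minors cut out cleanly, so the condition holds there. At $\xi=\eta=0$, each homogeneous Taylor term in $(\xi,\eta)$ vanishes on the real $2\times d$ matrices of rank one. These are Zariski dense in the cone over the Segre variety, whose ideal is generated by the minors.
\endproof

\subsection{Smoothness up to the light cone}

\begin{Lemma}\label{lem_volume}
Let $N$ and $M$ be as in Theorem \ref{thm_mean}. There are $\delta>0$ and a smooth positive function $u$ on $N\times N$ such that
\[
V(y,x)=c_d(u\sigma)^{d/2}\qquad\text{for }x,y\in\overline M\text{ with }y\ll x\text{ and }\sigma(x,y)<\delta .
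\]
Moreover, for $x\in\overline M$ and $y=\exp_xv$,
\begin{equation}\label{eq_myrheim}
u^{d/2}=1+\frac d{24(d+1)}\Big(\Ric(v,v)+\frac{R\,g(v,v)}{d+2}\Big)+O(|v|^3).
\end{equation}
\end{Lemma}

\proof
Once $u$ is known to be smooth, \eqref{eq_myrheim} is the classical expansion of the volume of a small causal interval \cite{myrheim,gs}. By a partition of unity, it suffices to construct $u$ near a pair $(x_0,\exp_{x_0}v_0)$ with $v_0$ null or zero. Reversing the time orientation if necessary, we take $v_0$ future pointing. We identify the tangent spaces near $x_0$ with Minkowski space by an orthonormal frame.

\emph{Step 1: straightening the interval.} We use Moser's deformation method. Set
\[
\sigma_s(\xi,v)=s^{-2}\sigma(\exp_xs\xi,\exp_xsv),\qquad0\leq s\leq1 .
\]
This is smooth in all variables, including $x$, and $\sigma_0=Q(\xi-v)$. Define $\eta$ by $d_\xi\sigma_s=2Q(\eta,\cdot)$. Since the mixed Hessian is nondegenerate, we may use $\eta$ in place of $v$ as a local coordinate.

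By the Gauss lemma, $\xi\wedge\eta=0$ if and only if $\xi\wedge v=0$. At such points $\sigma_s$ and its differential agree with those of $\sigma_0$. So $\partial_s\sigma_s$ vanishes there, together with its differential. Lemma \ref{lem_division} and a partition of unity yield a smooth $\mathfrak{so}(Q)$-valued function $A$ with
\[
\partial_s\sigma_s=-2Q(A\xi,\eta),
\]
for all $s\in[0,1]$, for $\xi$ near the segment $[0,v_0]$, and for $(x,v)$ near $(x_0,v_0)$. Differentiating in $\eta$ shows that $A\xi=0$ whenever $\xi\wedge v=0$.

The flow $F_s$ of the vector field $A\xi$ thus exists up to $s=1$ near the segment, and fixes $0$ and $v$. By construction,
\[
Q(F_s\xi)=Q(\xi),\qquad\sigma_s(F_s\xi,v)=Q(\xi-v).
\]
By continuity in $s$, future and past are not interchanged.

The closed causal interval between $x_0$ and $\exp_{x_0}v_0$ is the geodesic segment. By global hyperbolicity, the intervals of nearby pairs lie in a small neighbourhood of it. Consequently, for future timelike $v$ near $v_0$, the map $\exp_x\circ F_1$ takes the flat interval $I(0,v)$ diffeomorphically onto the interval between $x$ and $\exp_xv$. The volume of the latter is therefore
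\[
V=\int_{I(0,v)}\mathcal J(\xi;x,v)\,d\xi,
\]
where $\mathcal J$ is smooth and positive near the segment. We may assume that $\mathcal J$ has compact support in $\xi$.

\emph{Step 2: the flat integral.} Write $\mathcal J=\int\widehat{\mathcal J}(k;x,v)e^{iQ(k,\xi)}dk$. Passing to the rest frame of $v$, we find
\[
\int_{I(0,v)}e^{iQ(k,\xi)}d\xi=Q(v)^{d/2}\,e^{iQ(k,v)/2}\,\Theta\big(Q(k,v),\ Q(k,v)^2-Q(k)Q(v)\big),
\]
where
\[
\Theta(p,r)=\int_{|z_0|+|\mathbf z|<1/2}e^{ipz_0}\cos(\sqrt r\,z_1)\,dz .
\]
For timelike $v$ the second argument of $\Theta$ is nonnegative, and all derivatives of $\Theta$ are bounded on $\R\times[0,\infty)$. Since $\widehat{\mathcal J}$ decreases rapidly in $k$, all derivatives of $V/Q(v)^{d/2}$ are bounded for $v\in C_+$ and $(x,v)$ near $(x_0,v_0)$.

The cone $C_+$ is convex, so this quotient extends smoothly across its boundary by Whitney's extension theorem. It is bounded below by a positive constant, being $c_d$ times an average of $\mathcal J$. We define $c_du^{d/2}$ to be this extension.
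\endproof

\end{appendix}

\end{document}
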